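\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\LL}{\mathcal L}
\title{A three-term expansion for the binomial\\ exercise boundary of the American put}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We locate the early exercise boundary of the American put in the
Cox--Ross--Rubinstein tree up to an error of the order of the time
step $h$. Away from expiry, it differs from the Black--Scholes boundary
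by half a lattice step and by a further term of order $h^{3/4}$,
proportional to $\zeta(-1/2)$ and to the square root of the speed of the
boundary. The same expansion holds at any regular moving boundary of a
Brownian stopping problem whose value is approximated to first order by
simple random walk. The proof attaches an exact random walk profile to
the continuous value function, and a coupling shows that the lattice
phase is forgotten at distance $h^{1/4}$ from the boundary. On compact
time intervals, the expansion gives the optimal decisions in an
$n$-step tree at all but $O(n^{1/2})$ steps.
\end{abstract}

\noindent\textbf{Keywords:} American put; binomial tree; exercise boundary;
continuity correction; ladder height; optimal stopping.

\smallskip\noindent\textbf{2020 Mathematics Subject Classification:}
Primary 60G40; secondary 60G50, 91G20, 91G60.

\section{Introduction and main result}
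The holder of an American put may sell a share for a fixed amount at any
moment up to an expiry date. In the Black--Scholes model it is optimal
to do so when the share price first falls to a critical level, which
depends on the time remaining. This level has to be computed
numerically, and the standard method is the binomial tree of Cox, Ross,
and Rubinstein~\cite{CRR}: the logarithm of the price is replaced by a
random walk with time step $h$, and the decisions are found by backward
induction. The tree has a critical level of its own. We ask how far it
lies from the Black--Scholes level.

Lamberton~\cite{Lamberton93} and Jiang and Dai~\cite{JiangDai} proved
convergence of the discrete boundary. Liang, Hu, and Jiang~\cite{LHJ}
obtained the rate $O(h^{1/4})$ for an approximate boundary defined from
the tree. For the price, Lamberton~\cite{Lamberton20} bounded the error
by $h$ times a power of $\log(1/h)$. Price estimates alone cannot resolve
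the boundary. The price leaves the payoff quadratically, so even a price
error of order $h$ leaves room for a displacement of order $h^{1/2}$.

A displacement of that order is the continuity correction of
Chernoff~\cite{Chernoff}. Chernoff and Petkau~\cite{ChernoffPetkau}
treated two-valued increments, and Hogan~\cite{Hogan} expressed the
constant through ladder heights. Lai, Yao, and AitSahlia~\cite{LYA}
justified the correction for finite-horizon problems under a condition
on the initialisation of the recursion. For simple random walk it is
half a lattice step, with a remainder $o(h^{1/2})$. The related problem
of a diffusion that may be stopped only at discrete dates was studied by
Dupuis and Wang~\cite{DupuisWang} on an infinite horizon and, by formal
matched expansions, by Howison~\cite{Howison} for the Bermudan put.

A further term is known for the Chow--Robbins game. It was observed
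numerically by Christensen and Fischer~\cite{ChristensenFischer}.
Elton~\cite{Elton} found its coefficient, which involves $\zeta(-1/2)$,
and Vecer~\cite{Vecer} proved the remainder that Elton had conjectured.
Both proofs use the explicit Brownian solution of that game and a Catalan
identity which holds because its boundary recedes from the walk. The put
has no explicit solution, its boundary advances on the walk, and its
payoff has a kink.

Here we obtain both correction terms for the put, with a remainder
$O(h)$. The tree is started from the payoff in the usual way, and the
dividend yield is arbitrary.

\subsection{The two boundaries and the main result}
Fix a strike $K>0$, an interest rate $r>0$, a dividend yield $q\ge0$ and
a volatility $\sigma>0$. Let $x$ be the logarithm of the share price and
$t$ the time to expiry. Put $\mu=r-q-\sigma^2/2$ and
$g(x)=(K-\ee^x)^+$. The Black--Scholes price is
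\[
 P(t,x)=\sup_{\tau\le t}\E\bigl[\ee^{-r\tau}g(x+\mu\tau+\sigma B_\tau)\bigr],
\]
where $B$ is a standard Brownian motion and $\tau$ is a stopping time.
Exercise is optimal exactly when $x\le\ell(t)$. The function $\ell$ is
smooth on $(0,\infty)$ and $\ell'<0$; see Section~\ref{sec:expiry}.

For the tree, fix $a\in\mathbb R$, write $t_m=mh$, and set
\[
 Qv(x)=\ee^{-rh}\bigl\{p\,v(x+ah+\sigma\sqrt h)+(1-p)\,v(x+ah-\sigma\sqrt h)\bigr\},
\]
where the risk-neutral probability $p$ is determined by
$Q\ee^x=\ee^{-qh}\ee^x$. The Cox--Ross--Rubinstein tree is the case
$a=0$. The binomial prices are
\[
 P_0=g,\qquad P_m=\max(g,QP_{m-1}).
\]
The set on which $P_m(x)=K-\ee^x$ is a half-line $(-\infty,\ell_m]$, and
$\ell_m$ is the exercise boundary of the tree.

\begin{theorem}\label{main}
Let $J\subset(0,\infty)$ be a compact interval on which $\ell'+a$ does not
vanish; for $a=0$ this is automatic. As $h\to0$, uniformly for
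$t_m\in J$,
\begin{equation}\label{result}
 \boxed{\displaystyle
 \ell_m=\ell(t_m)+\frac\sigma2\,h^{1/2}
 +2\zeta(-1/2)\sqrt{\frac{2\sigma\,|\ell'(t_m)+a|}{\pi}}\;h^{3/4}+O(h).}
\end{equation}
\end{theorem}
Numerically, $2\zeta(-1/2)=-0.41577\ldots$. Thus the half-step correction
always overshoots, and its error is exactly of order $h^{3/4}$. We make
no claim for times tending to expiry or at zeros of $\ell'+a$.

Theorem~\ref{main} follows from a local result which does not mention
options. Write
\[
 \eps=\sqrt h,\qquad Av(x)=\tfrac12\{v(x+\eps)+v(x-\eps)\}.
\]
Let $L$ be smooth on $[t_-,t_+]$, and let $F$ be smooth and positive on
\[
 \mathcal N=\{(t,x):t_-\le t\le t_+,\ |x-L(t)|\le\delta\},\qquad\delta>0.
\]
Suppose that $V$ vanishes for $x\le L(t)$, is smooth on
$\mathcal N\cap\{x\ge L(t)\}$, and satisfies
\begin{equation}\label{freeboundary}
 V_t=\tfrac12V_{xx}-F\quad(x\ge L(t)),\qquad V=V_x=0\quad(x=L(t)).
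\end{equation}
One should think of $V$ as the excess of the value over the stopping
payoff, and of $F$ as the cost of waiting.

\begin{theorem}\label{local}
Suppose that, for all small $h$, functions $V_m$ and $F_m$ satisfy
\begin{equation}\label{scheme}
 V_m=(AV_{m-1}-hF_m)^+,\qquad
 |V_m-V(t_m,\cdot)|+|F_m-F(t_m,\cdot)|\le Mh,
\end{equation}
with a fixed $M$, whenever the points involved lie in $\mathcal N$. Let
$J\subset(t_-,t_+]$ be a compact interval on which $L'\ne0$, and put
\[
 \widehat L(t)=L(t)+\tfrac12h^{1/2}
 +2\zeta(-1/2)\sqrt{2|L'(t)|/\pi}\;h^{3/4}.
\]
There are $C,\delta_0>0$ such that, for small $h$, $t_m\in J$ and
$|x-L(t_m)|\le\delta_0$, we have $V_m(x)=0$ if $x\le\widehat L(t_m)-Ch$,
and $V_m(x)>0$ if $x\ge\widehat L(t_m)+Ch$.
\end{theorem}
The coefficient depends only on the speed of the boundary, and not on
its direction of motion. With $h=1$ and the Chow--Robbins speed
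$\alpha/(2\sqrt n)$, it agrees with the coefficient found in~\cite{Elton}.

\smallskip\noindent\emph{Organisation of the proof.}
Sections~\ref{sec:profile}--\ref{sec:compare} prove Theorem~\ref{local}
with the correction expressed as a ratio of ladder height moments.
Sections~\ref{sec:expiry} and~\ref{sec:price} verify its hypotheses for
the put. Section~\ref{sec:ratio} expands the ratio, which finishes both
proofs. The letters $c$ and $C$ stand for positive constants, not always
the same, which are independent of $h$, $m$, $x$ and of the parameter
$\eta$ below.

\subsection{Where the fractional power comes from}
In one step the boundary moves by $|\eta|\asymp h^{1/2}$ lattice units,
so it needs about $1/|\eta|$ steps to cross a lattice cell. A walk started
next to the boundary survives that long with probability of order
$|\eta|^{1/2}$, and it then meets the boundary at a different lattice
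phase. This changes the correction by about $|\eta|^{1/2}$ lattice units,
that is, by $h^{3/4}$. Three ingredients turn this into a proof.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item \emph{An exact profile.} For a boundary of constant speed, the
discrete problem is solved by a parabola plus a bounded harmonic function
$\psi$. Near the boundary, $\psi$ is almost periodic with the period of
the lattice.
\item \emph{Loss of the phase.} Two walks with different phases can be
coupled after a shift in time. Hence the increments of $\psi$ decay on
the scale of $|\eta|^{-1/2}$ lattice units (Lemma~\ref{decay}). This
allows us to freeze the speed at the time of interest. A barrier then
shows that the value is known to $O(h^{3/2})$ next to the boundary at
that time (Lemma~\ref{barrier}).
\item \emph{A price estimate without logarithms.} The remainder $O(h)$
requires the first-order bound in~\eqref{scheme}. For the put, we derive
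it from a Green function built from exponentials that are exactly
harmonic for the tree (Lemma~\ref{price}).
\end{enumerate}
The profile in (i) goes back to~\cite{Chernoff,ChernoffPetkau,Hogan}.
The approximation of the lattice defect by a periodic parabola, the
removal of its phase by averaging and coupling, and the use of exactly
harmonic exponentials are techniques that appear in~\cite{Vecer} for the
Chow--Robbins game.

\subsection{The exercise rule at the nodes}
Consider the Cox--Ross--Rubinstein tree with maturity $T$, step $h=T/n$
and a fixed root $x_0$. With $m$ steps to go, its nodes are
$x_0+i\sigma\sqrt h$, where $|i|\le n-m$ and $i\equiv n-m\pmod2$. We say
that a threshold \emph{fails} at step $m$ if it does not classify all
these nodes as $\ell_m$ does. Let $\widehat\ell(t)$ be the sum of the
three explicit terms in~\eqref{result}.

\begin{corollary}
Let $J\subset(0,T)$ be a compact interval of positive length. Among the
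steps with $t_m\in J$, the threshold $\widehat\ell(t_m)$ fails at
$O(n^{1/2})$ steps. The number of failures of the half-step threshold
$\ell(t_m)+\sigma\sqrt h/2$ has exact order $n^{3/4}$.
\end{corollary}
\begin{proof}
We count as in \cite[Theorem 1.4]{Elton} and \cite[Corollary 1]{Vecer}.
On $J$ both thresholds have derivative between $-C$ and $-c$. They
therefore cross $\asymp n^{1/2}$ levels $x_0+i\sigma\sqrt h$, all with
$i=O(n^{1/2})$. The first threshold can fail only when it is within $Ch$
of a level, which happens at $O(1)$ steps for each level. The second
exceeds $\widehat\ell$ by an amount $\asymp h^{3/4}$. Apart from the
levels near the ends of the range, each level thus separates it from
$\ell_m$ during $\asymp n^{1/4}$ consecutive steps, and no level does so
for more than $O(n^{1/4})$ steps. The level is a node at every second one
of these steps.
\end{proof}

\section{An exact profile for a moving boundary}\label{sec:profile}
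Let $0<|\eta|\le\eta_0$, where $\eta_0\le1/4$ is a small absolute
constant. Let $\xi$ take the values $\pm1-\eta$ with probabilities
$(1\pm\eta)/2$. Then
\[
 \E\xi=0,\qquad\E\xi^2=1-\eta^2,\qquad\E\xi^3=-2\eta(1-\eta^2).
\]
Under $\Pp_y$, let $Y_n$ be the walk with these steps started at $y$, and
put $\tau=\min\{n\ge0:Y_n\le0\}$. This time is almost surely finite. We
call a function $v$ \emph{harmonic} if $\E v(y+\xi)=v(y)$ for all $y>0$.

Let $H$ be the weak descending ladder height, that is, the value of
$-Y_n$ under $\Pp_0$ at the first $n\ge1$ with $Y_n\le0$. We have
$0\le H\le1+\eta$, and the first step alone gives $2\E H\ge1-\eta^2$.
Define
\begin{equation}\label{defs}
 \rho=\rho(\eta)=\frac{\E H^2}{2\E H},\qquad
 \psi(y)=-\E_y(Y_\tau+\rho)^2,\qquad w(y)=(y+\rho)^2+\psi(y).
\end{equation}
Then $0<\rho<1$, the function $\psi$ is harmonic, and $w=0$ on
$(-\infty,0]$. Derivatives of $\psi$ and $w$ are taken from the right.

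\begin{lemma}\label{profile}
The function $w$ is convex, and $|\psi|+|\psi'|\le C$ on $[-2,\infty)$.
The function
\[
 w_0(y)=\E w(y+\xi)-1+\eta^2
\]
is nondecreasing and satisfies $w=w_0^+$, $w_0(0)=0$, and $w_0'\ge1/4$ on
$[-1/2,\infty)$.
\end{lemma}
\begin{proof}
For $y>0$ the first ladder epoch is at most $\tau$, so
$\psi(y)=\E\psi(y-H)$. By the choice of $\rho$, it follows that
$w(y)=\E w(y-H)+2y^+\E H$ for every real $y$. Iteration gives
\[
 w(y)=2\E H\sum_{j\ge0}\E(y-H_1-\dots-H_j)^+,
\]
with independent copies $H_i$ of $H$. Hence $w$ is convex and
nondecreasing, and $w'\ge1-\eta^2$ on $[0,\infty)$. The function $\psi$ is
bounded on $[-3,\infty)$ and $\psi(y)+y^2$ is convex. Comparison with
secants of unit length bounds $\psi'$.

Harmonicity of $\psi$ gives $w_0=w$ on $(0,\infty)$, and by continuity at
$0$. Since $w_0$ is nondecreasing, $w=w_0^+$. Finally, for $y\ge-1/2$ we
have $w_0'(y)\ge\frac12(1+\eta)w'(y+1-\eta)\ge1/4$.
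\end{proof}

Let $b(y)=\{y\}(1-\{y\})$, where $\{y\}$ is the fractional part. This
function has period one and Lipschitz constant one. For $\eta>0$, let
$H'$ have the law of $-Y_\tau$ under $\Pp_{1-\eta}$.

\begin{lemma}\label{first}
For $\eta>0$,
\begin{equation}\label{rhofirst}
 \E H'\le C\sqrt\eta,\qquad
 \rho(\eta)=\tfrac12-\tfrac12\E b(H')+O(\eta),\qquad
 \rho(-\eta)=\rho(\eta)-\tfrac23\eta.
\end{equation}
For either sign of $\eta$,
\begin{equation}\label{periodic}
 \psi(y)=b(y)-\tfrac14+O(|\eta|^{1/2}),\qquad-1-|\eta|\le y\le2.
\end{equation}
\end{lemma}
\begin{proof}
Let $0<y\le2$ and $R\ge3$. Optional stopping for $Y_n$ and
$Y_n^2-(1-\eta^2)n$ shows that the walk leaves $(0,R)$ upwards with
probability at most $C/R$, and that the mean exit time is at most $CR$.
Taking $R\asymp\sqrt n$ gives $\Pp_y(\tau>n)\le Cn^{-1/2}$, and therefore
\begin{equation}\label{tail}
 \E_y\min(1,|\eta|\tau)\le C|\eta|^{1/2}.
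\end{equation}

Suppose that $\eta>0$ and $y=1-\eta$. The integer $Y_n+(n+1)\eta$ moves by
$\pm1$ and is positive before $\tau$, so it is nonnegative at $\tau$.
Thus $H'\le2\min(1,\eta\tau)$, which gives the first bound. The variable
$H$ equals $1+\eta$ with probability $(1-\eta)/2$, and otherwise has the
law of $H'$. Hence $2\E H=1+O(\sqrt\eta)$. Moreover
$H^2-H=-b(H)+O(\eta)$ and $0\le b(H')\le H'$. The second assertion follows
from $\rho-\frac12=\E(H^2-H)/(2\E H)$.

Let $H_+$ be the strict ascending ladder height. The Wiener--Hopf
factorisation \cite[Section XVIII.3]{Feller} states that
\[
 1-\E\ee^{iv\xi}=(1-\E\ee^{ivH_+})(1-\E\ee^{-ivH}),\qquad v\in\mathbb R.
\]
The coefficients of $v^2$ and $v^3$ give
$\E H_+^2/(2\E H_+)-\rho=\E\xi^3/(3\E\xi^2)=-2\eta/3$. Now $-\xi$ is the
step with parameter $-\eta$, and the weak ladder height differs from the
strict one only by an atom at zero. So $\E H_+^2/(2\E H_+)=\rho(-\eta)$.

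In particular $\rho=\frac12+O(|\eta|^{1/2})$ for both signs. Since
$b(y)-\frac14=-(y+\frac12)^2$ on $[-1,0]$, this proves~\eqref{periodic}
for $y\le0$. For $0<y\le2$, use $\psi(y)=\E_y\psi(Y_\tau)$, the congruence
$Y_\tau\equiv y-\eta\tau\pmod1$, and~\eqref{tail}.
\end{proof}

\section{Decay of the lattice phase}\label{sec:decay}
The limiting law of the overshoot need not be independent of the starting
point: for rational $\eta$ the walk stays on a fine lattice. The next
estimate allows for this through its last term.

\begin{lemma}[Coupling of phases]\label{coupling}
Let $v$ be harmonic with $|v|\le M_0$ on $[0,\infty)$, and suppose that
$v(y)+M_1y$ is nondecreasing there, where $M_1\ge0$. The oscillation
$\omega(R)$ of $v$ on $[R,\infty)$ satisfies
\[
 \omega(R)\le C\bigl(M_0\ee^{-c|\eta|^{1/2}R}+M_1|\eta|\bigr),\qquad R\ge0.
\]
\end{lemma}
\begin{proof}
Let $D=D_0|\eta|^{-1/2}$, with a large constant $D_0$. A walk started
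above the interval $[R+D,R+D+2]$ enters it almost surely, without jumping
over it. By optional stopping, $\omega(R+D)$ equals the oscillation of $v$
on this interval. Take $y,y'$ in it, and let $Y,Y'$ be walks started at
these points.

Put $n=2\lceil1/|\eta|\rceil$. As $n'$ runs through the even integers of
$[n,2n]$, the number $n'\eta$ moves by steps of size $2|\eta|$ over a
distance of at least two. We can therefore choose such an $n'$ and
$\theta\in[0,2|\eta|]$ with
\[
 y'-n'\eta\equiv y-n\eta+\theta\pmod2.
\]
The variables $Y_n+\theta$ and $Y'_{n'}$ then lie in the same coset of
$2\Z$, and their means differ by at most three. By the local limit theorem
for the binomial law, each gives mass at least $c/\sqrt n$ to every point
of this coset within $\sqrt n$ of $y$. Hence the two paths can be coupled
so that $Y'_{n'}=Y_n+\theta$ with probability at least an absolute
constant $c_0>0$.

Stop the paths at times $n$ and $n'$, or earlier on falling below $R+2$.
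They stay in $[R,\infty)$. If $D_0$ is large, Kolmogorov's inequality
bounds each probability of early stopping by $c_0/4$. With probability at
least $c_0/2$, neither path stops early and the coupling succeeds; then
$v(Y_n)-v(Y'_{n'})\le M_1\theta$. Optional stopping, applied to each path,
gives
\[
 v(y)-v(y')\le(1-c_0/2)\,\omega(R)+2M_1|\eta|.
\]
The right side thus bounds $\omega(R+D)$, and iteration proves the lemma.
\end{proof}

\begin{lemma}\label{decay}
For $y>0$,
\begin{align*}
 |\psi'(y)|&\le C\bigl(\ee^{-c|\eta|^{1/2}y}+|\eta|\bigr),\\
 |\psi(y+2)-\psi(y)|&\le C\bigl(|\eta|^{1/2}\ee^{-c|\eta|^{1/2}y}+|\eta|\bigr).
\end{align*}
\end{lemma}
\begin{proof}
Both $\psi'$ and $v(y)=\psi(y+2)-\psi(y)$ are harmonic. Since $\psi$ is
bounded, their averages over $[R,R']$ tend to zero as $R'\to\infty$. Their
absolute values on $[R,\infty)$ are therefore at most their oscillations.

By Lemma~\ref{profile}, $\psi'$ is bounded, $\psi'(y)+2y$ is
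nondecreasing, and $v$ is Lipschitz. By~\eqref{periodic},
$|v|\le C|\eta|^{1/2}$ on $[-1-|\eta|,0]$, and the identity
$v(y)=\E_yv(Y_\tau)$ extends this bound to $y>0$. Now apply
Lemma~\ref{coupling} to both functions.
\end{proof}

\section{Comparison near a regular boundary}\label{sec:compare}
Assume the hypotheses of Theorem~\ref{local}, and put
$\gamma(t)=F(t,L(t))$. By~\eqref{freeboundary}, $V_t$ vanishes on the
boundary, so
\begin{equation}\label{quadratic}
 V(t,x)=\gamma(t)(x-L(t))^2+O\bigl((x-L(t))^3\bigr),\qquad x\ge L(t).
\end{equation}
Choose $\delta_0\le\delta/4$ such that $V\ge c(x-L)^2$ for
$0\le x-L\le2\delta_0$. Put $s_0=(\min J-t_-)/2$.

\begin{lemma}[Localisation to finitely many sites]\label{coarse}
There is a constant $N$ such that, for small $h$,
$t_-+s_0\le t_m\le t_+$ and $|x-L(t_m)|\le2\delta_0$, we have $V_m(x)=0$
if $x\le L(t_m)-N\eps$, and $V_m(x)>0$ if $x\ge L(t_m)+N\eps$.
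\end{lemma}
\begin{proof}
The second assertion follows from $V_m\ge c(x-L)^2-Mh$. For the first,
let $c_0=\frac12\min F$ and choose an integer $R\ge1$ with
$c_0R^2\ge2M$. Consider the points $(t_j,x')$ with $m-R^2\le j\le m$ and
$x'=x+i\eps$, $|i|\le R$. If $N\ge R+1$ and $h$ is small, then $V=0$ at
all of them, so that $V_j(x')\le Mh$. The function
\[
 \Phi_j(x')=\tfrac12c_0\{(x'-x)^2+(m-j)h\}
\]
is at least $Mh$ when $|i|=R$ or $j=m-R^2$. It satisfies
$A\Phi_{j-1}=\Phi_j+c_0h$, and hence $(A\Phi_{j-1}-hF_j)^+\le\Phi_j$.
Induction on $j$ gives $V_m(x)\le\Phi_m(x)=0$.
\end{proof}

Fix a grid time $t_*\in J$, and take the profile of
Section~\ref{sec:profile} with
\[
 \eta=-\eps L'(t_*),\qquad\text{so that }|\eta|\asymp\eps.
\]
All estimates below are uniform in $t_*$. We consider the times $t_m$ for
which $s=t_*-t_m$ lies in $[0,s_0]$, and use the coordinate
\[
 y=\frac{x-L(t_m)}{\eps}-\rho.
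\]
The points $(t_{m-1},x\pm\eps)$ have coordinates $y\pm1-\eta_m$, where
\begin{equation}\label{etam}
 \eta_m=\frac{L(t_{m-1})-L(t_m)}{\eps},\qquad
 |\eta_m-\eta|\le C\eps(s+h).
\end{equation}
Our approximation to $V_m$ is
\[
 W_m(x)=\begin{cases}V(t_m,x)+h\gamma(t_m)\psi(y),&y>0,\\0,&y\le0.\end{cases}
\]
It satisfies $|V_m-W_m|\le Ch$. Enlarge $N\ge3$ so that, within distance
$2\delta_0$ of the boundary, $V_m=0$ for $y\le-N$, while $V_m$ and $W_m$
are positive for $y\ge N$.

\begin{lemma}[The residual]\label{residual}
There is $c_1>0$ such that, with $\lambda=c_1\sqrt\eps$ and for
$-N<y<\delta_0/\eps$,
\begin{equation}\label{reseq}
 \frac1h\bigl|W_m-(AW_{m-1}-hF_m)^+\bigr|
 \le C\bigl\{\eps\one_{\{y\le N\}}+\eps(s+\sqrt\eps)\ee^{-\lambda y}+h\bigr\}.
\end{equation}
Moreover, for $|y|\le N$,
\begin{equation}\label{near}
 AW_{m-1}-hF_m=h\gamma(t_m)\{w_0(y)+O(\eps)\}.
\end{equation}
\end{lemma}
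\begin{proof}
For $|y|\le N+2$, equation~\eqref{quadratic} gives
$W_m=h\gamma(t_m)\{w(y)+O(\eps)\}$. On this range $w$ is Lipschitz,
uniformly in $\eta$. Also $\eta$, $\eta_m$ and $F_m-\gamma(t_m)$ are
$O(\eps)$. This proves~\eqref{near}, and $w=w_0^+$ gives~\eqref{reseq}
for $|y|\le N$.

Let $y>N$. As $W_m>0$, it suffices to bound $AW_{m-1}-hF_m-W_m$. By
Taylor's formula and~\eqref{freeboundary}, the terms containing $V$ and
$F_m$ sum to $O(h^2)$. Replacing $\gamma(t_{m-1})$ by $\gamma(t_m)$ costs
another $O(h^2)$. What remains is $h\gamma(t_m)$ times
\[
 \tfrac12\{\psi(y+1-\eta_m)+\psi(y-1-\eta_m)\}-\psi(y).
\]
By~\eqref{etam} and Lemma~\ref{decay}, replacing $\eta_m$ by $\eta$ changes
this by at most $C\eps(s+h)(\ee^{-\lambda y}+\eps)$. After that
replacement, harmonicity shows that it equals
\[
 -\frac\eta2\{\psi(y+1-\eta)-\psi(y-1-\eta)\}.
\]
Lemma~\ref{decay} bounds this by $C(\eps^{3/2}\ee^{-\lambda y}+h)$.
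\end{proof}

\begin{lemma}[The barrier]\label{barrier}
For $0\le s\le h$ and $|y|<N+2$, we have $|V_m-W_m|\le Ch\eps$.
\end{lemma}
\begin{proof}
Put $z=y+N+2$ and $u_\alpha(z)=1-\ee^{-\alpha z}$. If
$4|\eta_m|\le\alpha\le1$, then
\begin{equation}\label{gain}
 u_\alpha(z)-\tfrac12\sum_\pm u_\alpha(z\pm1-\eta_m)
 =\ee^{-\alpha z}(\ee^{\alpha\eta_m}\cosh\alpha-1)
 \ge\tfrac18\alpha^2\ee^{-\alpha z}.
\end{equation}
Let $\Lambda=4\max|L'|$, so that $4|\eta_m|\le\Lambda\eps$, and define
\[
 B_m(x)=C_1\bigl\{\eps u_1(z)+(s+\sqrt\eps)u_\lambda(z)+s\bigr\}
 +C_2u_{\Lambda\eps}(z).
\]
Passing from $m$ to $m-1$ increases $s$ by $h$. Thus~\eqref{gain} gives,
for $-N<y<\delta_0/\eps$,
\[
 B_m-AB_{m-1}\ge\frac{C_1}8\bigl\{\eps\ee^{-z}
 +c_1^2\eps(s+\sqrt\eps)\ee^{-\lambda z}\bigr\}
 -2C_1h+\frac{C_2}8\Lambda^2\ee^{-2\Lambda\delta_0}h.
\]
If we choose first $C_1$ and then $C_2$ large, this exceeds the right side
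of~\eqref{reseq}.

Let $D_m=|V_m-W_m|/h$, which is bounded. We may take the constants so
large that $D_m\le B_m$ at the earliest time considered, where
$s\ge s_0/2$, and on the strip $\delta_0/\eps\le y<\delta_0/\eps+2$. On
the strip $-N-2<y\le-N$ we have $D_m=0\le B_m$. Between the two strips,
\eqref{scheme} shows that $D_m$ is at most $AD_{m-1}$ plus the left side
of~\eqref{reseq}. Induction on $m$ yields $D_m\le B_m$ throughout.
Finally, $u_\alpha(z)\le\alpha z$ gives $B_m\le C\eps$ for $s\le h$ and
$|y|<N+2$.
\end{proof}

Now take $t_m=t_*$. Lemma~\ref{barrier} at time $t_{m-1}$
and~\eqref{near} give
\[
 V_m(x)=h\gamma(t_m)\{w_0(y)+O(\eps)\}^+,\qquad|y|\le N.
\]
By Lemma~\ref{profile}, this vanishes for $y\le-C\eps$ and is positive for
$y\ge C\eps$. Lemma~\ref{coarse} covers $|y|>N$. We have proved the
conclusion of Theorem~\ref{local} with $\widehat L(t)$ replaced by
\begin{equation}\label{ladderform}
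 L(t)+\eps\rho\bigl(-\eps L'(t)\bigr).
\end{equation}

\section{The put near expiry}\label{sec:expiry}
Fix $T<\infty$; constants may now depend on $T$. Put $k=\log K$ and
\[
 \LL=\tfrac12\sigma^2\partial_x^2+\mu\partial_x-r,\qquad
 f(x)=rK-q\ee^x,\qquad
 \phi_t(x)=\frac{\ee^{-rt-(x+\mu t)^2/(2\sigma^2t)}}{\sigma\sqrt{2\pi t}}.
\]
We use the following known facts. See~\cite{Jacka} and
\cite[Section 25]{PeskirShiryaev}, and, for smoothness and dividends,
\cite{Friedman,ChenChadam,BayraktarXing,Cheng}. The boundary $\ell$ is
continuous and strictly decreasing on $[0,\infty)$ and infinitely
differentiable on $(0,\infty)$. It starts from
$\ee^{\ell(0)}=\min(K,rK/q)$, read as $K$ when $q=0$. For $t>0$ the price
is $C^1$, its derivative $P_x$ is bounded, and $P_t>0$ for $x>\ell(t)$.
Here the subscripts denote partial derivatives. The early exercise
premium formula reads
\begin{equation}\label{premium}
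 P(t,\cdot)=\phi_t*g+\int_0^t\phi_{t-s}*(f\one_{(-\infty,\ell(s)]})\dd s.
\end{equation}

The function $U=P-(K-\ee^x)$ vanishes for $x\le\ell(t)$ and solves
$U_t=\LL U-f$ for $x>\ell(t)$. By the boundary Schauder estimates it is
smooth up to the boundary for $t>0$. There $U=U_x=U_t=0$, so
$\frac12\sigma^2U_{xx}=f$. Differentiating $U_x(t,\ell(t))=0$ gives
\begin{equation}\label{flux}
 \vartheta(t):=-f(\ell(t))\ell'(t)=\tfrac12\sigma^2P_{tx}(t,\ell(t)+).
\end{equation}
Hopf's lemma, applied to $P_t$, shows that $\vartheta>0$. As $f>0$ to the
left of $\ell(0)$, it follows that $\ell'<0$.

In the sense of distributions,
$\LL g=\frac12\sigma^2K\delta_k-f\one_{(-\infty,k)}$. Introduce the
measures
\[
 \nu_s=\LL g+f\one_{(-\infty,\ell(s)]}
 =\nu_0-\int_0^s\vartheta(u)\delta_{\ell(u)}\dd u.
\]
The measure $\nu_0$ is nonnegative. It consists of an atom at $k$ and a
bounded density on $(\ell(0),k)$. Formula~\eqref{premium} says that
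$P(t,\cdot)-g=\int_0^t\phi_{t-s}*\nu_s\dd s$. With
$\Gamma(t,x)=\int_0^t\phi_u(x)\dd u$, we obtain
\begin{align}
 P(t,x)-g(x)&=(\Gamma(t,\cdot)*\nu_0)(x)
 -\int_0^t\Gamma(t-s,x-\ell(s))\vartheta(s)\dd s,\label{green}\\
 P_t(t,x)&=(\phi_t*\nu_0)(x)
 -\int_0^t\phi_{t-s}(x-\ell(s))\vartheta(s)\dd s.\label{theta}
\end{align}
Write $d=|x-k|/\sqrt t$. For $0<t\le T$, these formulas imply
\begin{align}
 0\le P_t(t,x)&\le C(1+t^{-1/2}\ee^{-d}),\label{thetabound}\\
 P(t,x)-g(x)&\ge c\sqrt t\,(1+d^2)^{-1}\ee^{-d^2/(2\sigma^2)}-Ct,
 \label{lower}
\end{align}
the second uniformly for $x$ in a bounded set. For~\eqref{lower}, note
that $\nu_s$ is the atom at $k$ plus a bounded density. Then bound
$\Gamma(t,x-k)$ below by integrating only over
$0\le t-u\le t/(2+2d^2)$.

\begin{lemma}[Speed of the boundary]\label{speed}
For $0<t\le T$, we have $\vartheta(t)\le Ct^{-3/5}$ and
$\ell(0)-\ell(t)\le Ct^{1/5}$.
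\end{lemma}
\begin{proof}
Fix $t$, and write $l=\ell(t)$ and $d=(k-l)/\sqrt t$. At $x=l$ the left
side of~\eqref{lower} vanishes. Raising the resulting inequality to the
power $4/5$ gives $d\,\ee^{-d^2/(2\sigma^2)}\le Ct^{2/5}$.

For $x>l$ and $y\ge l$, decomposition at the first passage to $l$ gives
\[
 \phi_u(x-y)=\phi_u(x-y)\bigl\{1-\ee^{-2(x-l)(y-l)/(\sigma^2u)}\bigr\}
 +\int_0^u\phi_{u-v}(l-y)\,\varrho(\mathrm dv),
\]
where $\varrho$ is the discounted law of the passage time from $x$.
Insert this in both terms of~\eqref{theta}. The parts containing $\varrho$
add up to $\int_0^tP_t(t-v,l)\,\varrho(\mathrm dv)$. This is zero, because
$l$ lies in the exercise region at all times up to $t$. Discarding the
remaining negative term, we find
\[
 P_t(t,x)\le(x-l)\int\frac{2(y-l)}{\sigma^2t}\phi_t(x-y)\,\nu_0(\mathrm dy).
\]
Divide by $x-l$, let $x\downarrow l$, and use~\eqref{flux}. This yields
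\[
 \vartheta(t)\le Ct^{-1/2}+Ct^{-1}d\,\ee^{-d^2/(2\sigma^2)}\le Ct^{-3/5}.
\]
Finally, $f(x)\ge c(\ell(0)-x)$ on $[\ell(T),\ell(0)]$, and therefore
\[
 c(\ell(0)-\ell(t))^2\le\int_{\ell(t)}^{\ell(0)}f(x)\dd x
 =\int_0^t\vartheta(s)\dd s\le Ct^{2/5}.\qedhere
\]
\end{proof}

\section{A first-order price estimate}\label{sec:price}
Define $\chi$ and $\widehat Q$ by $\LL\ee^{zx}=\chi(z)\ee^{zx}$ and
$Q\ee^{zx}=\widehat Q(z)\ee^{zx}$. The definition of $p$ gives
\begin{equation}\label{p}
 2p-1=\frac{\mu-a}{\sigma}\,\eps+O(\eps^3).
\end{equation}
One step of the tree thus has mean $\mu h+O(h^2)$, variance
$\sigma^2h+O(h^2)$ and third cumulant $O(h^2)$. Consequently
\begin{equation}\label{cumulant}
 \log\widehat Q(z)=h\chi(z)+O\bigl(h^2(1+|z|^4)\bigr),\qquad|z|\le c/\eps.
\end{equation}
Let $\lambda_-<0<\lambda_+$ be the roots of $\chi$. By~\eqref{cumulant},
the equation $\widehat Q=1$ has real roots
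$\lambda_\pm^h=\lambda_\pm+O(h)$. The Green function of $-\LL$ is
\[
 G(x)=\frac{2\min(\ee^{\lambda_+x},\ee^{\lambda_-x})}{\sigma^2(\lambda_+-\lambda_-)}.
\]
Define $G_h$ in the same way from $\lambda_\pm^h$. Then $G_h-G=O(h)$ in
both $L^1$ and $L^\infty$. Since $G_h$ is the minimum of two functions
fixed by $Q$, the function
\[
 \Delta_h=(I-Q)G_h
\]
is nonnegative and vanishes outside $[-2\sigma\eps,2\sigma\eps]$. Put
$\Gamma_j=\sum_{i<j}Q^i\Delta_h=(I-Q^j)G_h$.

\begin{lemma}[Comparison of Green functions]\label{greenlemma}
If $j\ge0$, $jh\le u<(j+1)h$ and $u\le T$, then
\[
 |\Gamma_j(x)-\Gamma(u,x)|\le Ch(u+h)^{-1/2}\ee^{-|x|/\sqrt{u+h}}.
\]
\end{lemma}
\begin{proof}
Let $\chi_h(z)=\frac12\sigma^2(z-\lambda_+^h)(z-\lambda_-^h)$. The
two-sided Laplace transform of $\Gamma_j-\Gamma(u,\cdot)$ is the entire
function
\begin{equation}\label{transform}
 \frac{\widehat Q^j-1}{\chi_h}-\frac{\ee^{u\chi}-1}{\chi}
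 =\frac{\widehat Q^j-\ee^{u\chi}}{\chi}
 +(\widehat Q^j-1)\Bigl(\frac1{\chi_h}-\frac1\chi\Bigr).
\end{equation}
We invert it on the line $z=\beta+iv$, where $\beta x\le0$ and
$|\beta|=C_0(u+h)^{-1/2}$. The constant $C_0\ge1$ is chosen so that
$|\beta|\ge1+2\max|\lambda_\pm|$. The factor $|\ee^{zx}|$ supplies the
required exponential. It remains to bound the integral of the modulus
of~\eqref{transform} by $Ch(u+h)^{-1/2}$.

On this line, $|\chi|,|\chi_h|\ge c|z|^2$ and $|\chi-\chi_h|\le Ch|z|$.
Since $u\beta^2\le C_0^2$, the explicit formulas for $\widehat Q$ and
$\chi$ give
\begin{equation}\label{modulus}
 |\widehat Q(z)|^j+|\ee^{u\chi(z)}|\le C\ee^{-cj\sin^2(\sigma\eps v)}.
\end{equation}
The last term of~\eqref{transform} therefore contributes $O(h)$. If $j$
is bounded, the other term contributes $O(1/|\beta|)=O(\eps)$, which
suffices. If $j$ is large, then $|\beta|\eps$ is small. For
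$|v|\le c/\eps$, \eqref{cumulant} and~\eqref{modulus} bound that term by
$C(uh|z|^2+h)\ee^{-cuv^2}$, whose integral is $O(hu^{-1/2})$. For
$|v|>c/\eps$, summing~\eqref{modulus} over periods gives
\[
 \int_{|v|>c/\eps}v^{-2}\ee^{-cj\sin^2(\sigma\eps v)}\dd v
 \le C\eps j^{-1/2}\le Chu^{-1/2}.\qedhere
\]
\end{proof}

\begin{lemma}[The price error]\label{price}
For fixed $0<T_0<T$, we have $|P_m(x)-P(t_m,x)|\le Ch$ for all
$x\in\mathbb R$ and $T_0\le t_m\le T$.
\end{lemma}
\begin{proof}
We discretise the premium formula by setting
\[
 Z_0=-G_h*\LL g,\qquad
 Z_{j+1}=QZ_j+\Delta_h*(f\one_{(-\infty,\ell(t_j)]}).
\]
Since $g=-G*\LL g$, we have $|Z_0-g|\le Ch$. Also $Z_{j+1}\ge QZ_j$, with
equality for $x>\ell(t_j)+2\sigma\eps$. The recursion can be written as
$Z_{j+1}-Z_0=Q(Z_j-Z_0)+\Delta_h*\nu_{t_j}$, whence
\[
 Z_j-Z_0=\Gamma_j*\nu_0
 -\int_0^{t_j}\Gamma_{j-\lceil s/h\rceil}(\cdot-\ell(s))\vartheta(s)\dd s.
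\]
Compare this with~\eqref{green}, using Lemmas~\ref{speed}
and~\ref{greenlemma}. For $j\ge1$ the result is
\begin{equation}\label{linear}
 |Z_j(x)-P(t_j,x)|\le Ch\,\Xi(t_j,x),
\end{equation}
where, with $d=|x-k|/\sqrt t$ and a large constant $C_3$,
\[
 \Xi(t,x)=1+t^{-1/2}\ee^{-d/2}
 +t^{-1/10}\one_{\{|x-\ell(0)|\le C_3t^{1/5}\}}.
\]
Indeed, the density of $\nu_0$ gives the first term and its atom gives the
second. The integral gives at most
$C\int_0^t(t-s)^{-1/2}s^{-3/5}\dd s=Ct^{-1/10}$. When the indicator
vanishes we have $|x-\ell(s)|\ge t^{1/5}$ for all $s\le t$, and the
exponential factor in Lemma~\ref{greenlemma} makes this contribution
bounded.

For a large constant $C_4$, let
\[
 \mathcal S_j=\{x:P(t_j,x)-g(x)\le C_4h\,\Xi(t_j,x)\}.
\]
We claim that $\mathcal S_j$ contains every
$x\le\ell(t_{j-1})+2\sigma\eps$. By~\eqref{thetabound},
$P(t_j,x)-P(t_{j-1},x)\le Ch\,\Xi(t_j,x)$. The difference
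$P(t_{j-1},x)-g(x)$ vanishes if $j=1$ or $x\le\ell(t_{j-1})$. In the
remaining case it is at most $U(t_{j-1},x)$. The equation for $U$ gives
$U_{xx}\le C(1+P_t)$, which is at most $C\,\Xi(t_j,x)$ on the interval
$[\ell(t_{j-1}),x]$ of length $O(\eps)$. Taylor's formula at
$\ell(t_{j-1})$ proves the claim.

Let $X_j$ be the position of the tree walk with $j$ steps to go, started
at $X_m=x$. Along it, the discounted process $Z_j(X_j)$ is a
supermartingale. Hence $P_m(x)-Z_m(x)$ is at most the expected value of
$(g-Z_j)^+(X_j)$ at the optimal stopping time. By~\eqref{linear}, for
$j\ge1$ this quantity is at most $Ch\,\Xi$, and it vanishes outside
$\mathcal S_j$. For a bound in the other direction, stop when first
$X_j\le\ell(t_{j-1})+2\sigma\eps$, or else at expiry. The discounted
process is a martingale until then. If we stop before expiry, then
$X_j\in\mathcal S_j$ and $Z_j-g\le Ch\,\Xi$. Together, these bounds give
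\begin{equation}\label{maximal}
 |P_m(x)-Z_m(x)|\le Ch\Bigl(1+\E\max_{1\le j\le m}
 \Xi(t_j,X_j)\one_{\{X_j\in\mathcal S_j\}}\Bigr).
\end{equation}

We show that the expectation is bounded. On $\mathcal S_j$, with $t=t_j$,
\[
 \ee^{-Cd^2}\le C(\sqrt t+h/t).
\]
For $|x-k|\le1$ this follows from~\eqref{lower} and $\Xi\le Ct^{-1/2}$;
for $|x-k|>1$ it follows from $d^2>1/t$. Since
$\ee^{-d/4}\le C(1+d^2)^{-2}$, we deduce that
\[
 \ee^{-d/2}\le C\varphi(t)\ee^{-d/4},\qquad
 \varphi(t)=\frac1{\log^2(2+1/t)}+\frac1{\log^2(2+t/h)}.
\]
Consider a block of times $S\le t_j\le2S$, where $S=2^ih\le t_m/4$. At the
start of the block the walk has made at least $c/h$ steps. It therefore
lies in any given interval of length $R\ge\eps$ with probability at most
$CR$. Its largest displacement during the block is independent of this
position and has mean at most $C\sqrt S$. So the walk visits a given
interval of length $R\ge\sqrt S$ during the block with probability at most
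$CR$.

It follows that the maximum of $\ee^{-d/4}$ over the block has mean at
most $C\sqrt S$, and that the maximum of the indicator in $\Xi$ has mean
at most $CS^{1/5}$. The last two terms of $\Xi$ thus contribute at most
$C(\varphi(S)+S^{1/10})$. The sum of these bounds over the dyadic values
$h\le S\le T$ is bounded independently of $h$. The blocks cover all
$t_j\le t_m/4$, and $\Xi\le C$ at the other times. Now~\eqref{maximal}
and~\eqref{linear} prove the lemma.
\end{proof}

We can now put the tree into the form~\eqref{scheme}. Set
\[
 U_m=P_m-(K-\ee^x),\qquad hf_h(x)=K(1-\ee^{-rh})-\ee^x(1-\ee^{-qh}).
\]
Because $QP_{m-1}\ge0$, the Bellman recursion becomes
\[
 U_0=(\ee^x-K)^+,\qquad U_m=(QU_{m-1}-hf_h)^+.
\]
By induction, $U_m$ is continuous, nondecreasing, and zero for very
negative $x$. Its zero set is the half-line $(-\infty,\ell_m]$.

Define $\kappa_h$ and $\varkappa_h$ by
\[
 \ee^{2\kappa_h\eps}=\frac p{1-p},\qquad
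 \ee^{-\varkappa_hh}=2\ee^{-rh}\sqrt{p(1-p)}.
\]
By~\eqref{p}, they differ by $O(h)$ from $\kappa=(\mu-a)/\sigma$ and
$\varkappa=r+\kappa^2/2$. Put
\begin{align*}
 V_m(x)&=\ee^{\kappa_hx+\varkappa_ht_m}U_m(\sigma x-at_m),&
 F_m(x)&=\ee^{\kappa_hx+\varkappa_ht_m}f_h(\sigma x-at_m),\\
 V(t,x)&=\ee^{\kappa x+\varkappa t}U(t,\sigma x-at),&
 F(t,x)&=\ee^{\kappa x+\varkappa t}f(\sigma x-at).
\end{align*}
Direct substitution gives the recursion in~\eqref{scheme}, and it
gives~\eqref{freeboundary} with
\[
 L(t)=\frac{\ell(t)+at}{\sigma}.
\]
Choose $0<t_-<\min J$ and $t_+=\max J$. For small $\delta$, the function
$F$ is positive on $\mathcal N$, since $\ell(t_-)<\ell(0)$.
Lemma~\ref{price} supplies the bound in~\eqref{scheme}. As $U_m$ is
monotone, Theorem~\ref{local} yields
$\ell_m=\sigma\widehat L(t_m)-at_m+O(h)$, which is~\eqref{result}.

\section{The ladder height ratio}\label{sec:ratio}
It remains to expand~\eqref{ladderform}. We shall prove that
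\begin{equation}\label{ratio}
 \rho(\eta)=\frac12+2\zeta(-1/2)\sqrt{\frac{2|\eta|}\pi}+O(|\eta|).
\end{equation}
By~\eqref{rhofirst}, we may assume that $\eta>0$, and we need only
evaluate
\begin{equation}\label{fourier}
 \E b(H')=\sum_{j\ge1}\frac{1-\E\cos(2\pi jH')}{\pi^2j^2}.
\end{equation}

In a fixed disc about zero, the moments of $\xi$ give
\[
 \log\E\ee^{z\xi}=\tfrac12z^2\{1+O(\eta^2+|z|^2)\}.
\]
For $1\le j\le c/\eta$, Rouch\'e's theorem therefore provides a solution
of $\log\E\ee^{z\xi}=2\pi ij\eta$ of the form
\[
 z_j=-(1+i)\sqrt{2\pi j\eta}\,\{1+O(j\eta)\}.
\]
Put $\alpha_j=2\pi ij+z_j$. Since $\xi+\eta$ is an integer,
$\E\ee^{\alpha_j\xi}=1$. The real part of $\alpha_j$ is negative, so
$\ee^{\alpha_jY_{n\wedge\tau}}$ is a bounded martingale. Starting it at
$1-\eta$, we obtain
\[
 \E\bigl[\ee^{-2\pi ijH'}\ee^{-z_jH'}\bigr]
 =\ee^{z_j(1-\eta)-2\pi ij\eta}
 =1+z_j+O\bigl((j\eta)^{3/2}\bigr).
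\]
In the last expansion, $z_j^2/2$ cancels $-2\pi ij\eta$ up to
$O((j\eta)^2)$. By~\eqref{rhofirst}, dropping the factor $\ee^{-z_jH'}$
costs $O(|z_j|\E H')=O(\eta\sqrt j)$. Taking real parts gives
\[
 1-\E\cos(2\pi jH')=\sqrt{2\pi j\eta}
 +O\bigl(\eta\sqrt j+(j\eta)^{3/2}\bigr).
\]
After division by $j^2$, these errors sum to $O(\eta)$ over $j\le c/\eta$.
The indices $j>c/\eta$ contribute $O(\eta)$ both to~\eqref{fourier} and to
the series of main terms. Hence
\[
 \E b(H')=\pi^{-2}\zeta(3/2)\sqrt{2\pi\eta}+O(\eta).
\]
The functional equation gives $\zeta(3/2)=-4\pi\zeta(-1/2)$, and
\eqref{ratio} follows from~\eqref{rhofirst}. With $\eta=-\eps L'(t)$, the
quantity~\eqref{ladderform} equals $\widehat L(t)+O(h)$. This proves
Theorem~\ref{local}, and with it Theorem~\ref{main}.\qed

\end{document}
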